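\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}

\title[Asphericity of cubical presentations: the optimal constants]{Asphericity of cubical presentations:\\ the optimal constants}
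\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reduced space of a cubical presentation is contractible under the $C(8)$ condition, and already under the $C(6)$ condition if there are no non-trivial cone-pieces or no non-trivial wall-pieces. All three constants are optimal. The best previous result, due to Arenas, assumes $C(9)$. The main step is a local form of the Cohen--Lyndon property: any finitely many conjugates of the relator subgroups generate a free product of such conjugates.

As applications, we obtain classifying spaces for proper actions, and a sharp criterion for a non-positively curved cube complex to remain aspherical when disjoint locally convex subcomplexes are coned off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how much small cancellation is needed to make a cubical presentation aspherical. A cubical presentation $X^*=\langle X\mid\{Y_i\}\rangle$ is given by a non-positively curved cube complex $X$ and local isometries $Y_i\to X$, the \emph{relators}. Coning off the relators produces a space, also written $X^*$, with fundamental group $\Gamma=\pi_1X/\nclose{\{\pi_1Y_i\}}$. In the universal cover of $X^*$, several cones may be attached along the same copy of a relator. Keeping only one of them gives the \emph{reduced space} $\bar X^*$, which is simply connected. Arenas proved in~\cite[Theorem~1.1]{Arenas24} that $\bar X^*$ is contractible if $X^*$ satisfies the $C(9)$ condition.

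There are two kinds of pieces in the cubical theory. \emph{Cone-pieces} are overlaps between two relators, and \emph{wall-pieces} are overlaps between a relator and a hyperplane carrier. Call a piece \emph{non-trivial} if it has positive length. We consider two hypotheses.
\begin{enumerate}
\item[(A)] $X^*$ satisfies $C(6)$, and no essential closed path in a relator is a concatenation of fewer than $8$ pieces one of which is a non-trivial wall-piece.
\item[(B)] $X^*$ satisfies $C(6)$ and has no non-trivial cone-pieces.
\end{enumerate}

Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:asph}]\label{thm:main}
Let $X^*$ be a cubical presentation satisfying \textup{(A)} or \textup{(B)}. Then $\bar X^*$ is contractible, and if $X^*$ is reduced, then $X^*$ is a $K(\Gamma,1)$. In particular, this holds if $X^*$ satisfies any one of:
\begin{enumerate}
\item $C(8)$;
\item $C(6)$, with no non-trivial wall-pieces;
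\item $C(6)$, with no non-trivial cone-pieces.
\end{enumerate}
\end{theorem}

The definitions are recalled in Section~\ref{sec:back}. We do not assume that $X$ or the $Y_i$ are compact or finite-dimensional, and there may be infinitely many relators. None of the constants in the theorem can be lowered:

\begin{theorem}[Subsection~\ref{subsec:sharp}]\label{thm:sharp}
For each of the following conditions there is a reduced cubical presentation satisfying it for which $X^*$ is compact and homotopy equivalent to $S^2$:
\begin{enumerate}
\item $C(7)$;
\item $C(5)$, with no non-trivial wall-pieces;
\item $C(5)$, with no non-trivial cone-pieces.
\end{enumerate}
\end{theorem}

An example in~\cite[\S8.2]{Arenas24} is stated to be a reduced $C(8)$ presentation that is not aspherical. Its relators are in fact concatenations of four wall-pieces, so it does not conflict with Theorem~\ref{thm:main}; see Remark~\ref{rmk:example}.

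The reduced space also accounts for the torsion in $\Gamma$:

\begin{theorem}[Theorem~\ref{thm:proper}]\label{thm:properintro}
Suppose that $X^*$ satisfies \textup{(A)} or \textup{(B)} and that $X$ is finite-dimensional. Then every finite subgroup of $\Gamma$ is trivial or conjugate into some $\Aut_X(Y_i)$. If all the $\Aut_X(Y_i)$ are finite, then $\bar X^*$ is a classifying space for proper actions of $\Gamma$.
\end{theorem}

The model for results of this kind is Lyndon's theorem on classical $C(6)$ presentations~\cite{Lyn66}. It was extended to graphical presentations by Gromov and Ollivier under $C'(\frac16)$~\cite{Gromov03,Ollivier06} and by Gruber under $C(6)$~\cite{Gruber15}, and Coulon proved an analogue for rotation families~\cite{Coulon11}. Cubical small-cancellation theory is due to Wise~\cite{Wise21}. Jankiewicz proved its version of Greendlinger's Lemma under $C(9)$~\cite{Jank17}, and Arenas used this to show first that $\pi_2\bar X^*=0$~\cite{Arenas23} and then that $\bar X^*$ is contractible~\cite{Arenas24}. The $C(9)$ theorem does not contain Lyndon's, whereas case~(A) of Theorem~\ref{thm:main} contains both. Case~(B) has no classical counterpart, since a graph has no non-trivial wall-pieces.

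We deduce Theorems~\ref{thm:main} and~\ref{thm:properintro} from a statement about the normal closure of the relators:

\begin{theorem}[Theorem~\ref{thm:free}]\label{thm:freeintro}
Suppose that $X^*$ satisfies \textup{(A)} or \textup{(B)}. Then any subgroup of $\pi_1X$ generated by finitely many conjugates of the subgroups $\pi_1Y_i$ is the free product of finitely many, possibly different, such conjugates.
\end{theorem}

\subsection{Applications}
Case~(B) covers the situation in which the $Y_i$ are disjoint locally convex subcomplexes of $X$. There we obtain a combinatorial analogue of the $2\pi$ theorem for Dehn filling, with the sharp constant $6$ (Corollary~\ref{cor:filling}). Case~(A) applies to presentations of Artin groups in which the labels $3$ and $4$ occur (Subsection~\ref{subsec:artin}). The cohomological formulas for reduced presentations and the criterion for virtual torsion-freeness in~\cite{Arenas24} also extend to (A) and (B); see Corollaries~\ref{cor:cohom} and~\ref{cor:vtf}.

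\subsection{Theorem~\ref{thm:freeintro} and the Cohen--Lyndon property}
The Cohen--Lyndon property asks that the whole normal closure $\nclose{\{\pi_1Y_i\}}$ be a free product of conjugates of the $\pi_1Y_i$, one from each conjugacy class under the normal closure. It originates in~\cite{CL63}, and was proved for deep Dehn fillings in~\cite{Sun20} and for the classical non-metric conditions in~\cite{AD23}. In~\cite{Arenas24}, asphericity is deduced from this property for $C(9)$ presentations. We follow the same order of deduction, but Theorem~\ref{thm:freeintro} is only a local version of the property. The local version is enough for asphericity, because homology commutes with direct limits. We do not prove the full Cohen--Lyndon property under (A) or (B).

\subsection{Strategy and structure}
The proof uses neither Greendlinger's Lemma nor the results of~\cite{Arenas23,Arenas24}. It works with nearest-point projections between the lifts of the relators to $\widetilde X$, which we review in Section~\ref{sec:back}.

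In Section~\ref{sec:angles} we define the angle at one lift between two others, in units where $\pi$ corresponds to $12$. A full turn around a relator has angle at least $24$, and a non-degenerate triangle has angle sum at most $12$. The angle is deliberately asymmetric, and this is what gives the optimal constants. In Section~\ref{sec:circuits}, a Gauss--Bonnet count shows that a straight path of relators cannot close up in the quotient. In Section~\ref{sec:free} we conclude that, among finitely many relators, there is one that no straight path can pass, and we split it off as a free factor. Section~\ref{sec:asph} contains the asphericity results, Section~\ref{sec:app} the applications, and Section~\ref{sec:final} the examples and two problems.

Several of the ideas have precedents. The angle count is modelled on the weight test~\cite{Gersten87}, and Lemma~\ref{lem:between} is a cubical form of Behrstock's inequality~\cite{Behrstock06}. Looking for an outermost relator is in the spirit of Corson's characterisation of diagrammatic reducibility~\cite{Corson01}. Free product theorems for rotating and spinning families with large constants are proved, by the different method of windmills, in~\cite{DGO17,CMM21}.

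\section{Background}\label{sec:back}

\subsection{Projections}
Let $G=\pi_1X$ act on the CAT(0) cube complex $\widetilde X$ by deck transformations. Distances are measured in the $1$-skeleton, and convex subcomplexes are non-empty. A hyperplane $H$ has a carrier $N(H)$ and two opposite \emph{halfspaces}, the subcomplexes spanned by the vertices on either side of it. All three are convex. The hyperplane \emph{crosses} a subcomplex if both halfspaces meet it, and \emph{separates} two subcomplexes if they lie in opposite halfspaces.

We use the following standard facts about convex subcomplexes $B,B',B''$; see~\cite{Sageev95,Chepoi00} and~\cite[\S2]{BHS17}.
\begin{enumerate}
\item[(P1)] $\dist(B,B')$ is the number of hyperplanes separating $B$ from $B'$.
\item[(P2)] Each vertex $v$ has a unique nearest vertex $\pi_B(v)$ in $B$, and $\pi_B(v)$ lies on a geodesic from $v$ to any given vertex of $B$. The hyperplanes separating $v$ from $\pi_B(v)$ are those separating $v$ from $B$. Thus $\pi_B$ sends an edge to a parallel edge if its hyperplane crosses $B$, and to a vertex otherwise.
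\item[(P3)] The projection $P_B(B'):=\pi_B(B')$ is the intersection of $B$ with all the halfspaces that contain $B'$ and meet $B$. It is convex, it equals $B\cap B'$ when this is non-empty, and it is crossed by exactly those hyperplanes that cross both $B$ and $B'$.
\item[(P4)] $P_B(B')$ and $P_B(B'')$ are disjoint if and only if some hyperplane crosses $B$ and separates $B'$ from $B''$.
\end{enumerate}

\begin{lemma}\label{lem:halfspace}
Let $A$ be a halfspace disjoint from a convex subcomplex $B$. Then $P_B(A)\subset B\cap N(H)$ for some hyperplane $H$ that does not cross $B$.
\end{lemma}

\begin{proof}
Let $H$ be dual to the first edge of a shortest path from $B$ to $A$, and let $u\in B\cap N(H)$ be the initial vertex of that edge. By (P1), $H$ separates $B$ from $A$. For a vertex $v\in A$, take a geodesic from $v$ to $u$ through $\pi_B(v)$. It crosses $H$ before reaching $\pi_B(v)$. Hence $\pi_B(v)$ lies on a geodesic between two vertices of $N(H)$, and so lies in $N(H)$.
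\end{proof}

\subsection{Cubical small-cancellation notions}
We follow the conventions of~\cite{Wise21,Arenas24}. In a cubical presentation $X^*=\langle X\mid\{Y_i\}_{i\in I}\rangle$, the complexes $X$ and $Y_i$ are connected. The universal cover $\widetilde Y_i$ embeds in $\widetilde X$ as a convex subcomplex, and $\pi_1Y_i$ is assumed to be normal in its stabiliser.

A \emph{cone} is a translate $c=g\widetilde Y_i$, labelled by the index $i$. Two cones are equal if they have the same index and the same underlying subcomplex. Let $\cC$ be the set of cones. For $c=g\widetilde Y_i$, let $G_c$ be its stabiliser and put $R_c=g(\pi_1Y_i)g^{-1}$. Then $c/R_c\cong Y_i$ and $G_c/R_c\cong\Aut_X(Y_i)$. The presentation is \emph{reduced} if $G_c=R_c$ for every $c$.

\begin{definition}[Pieces]
An \emph{abstract cone-piece} of $c$ is a non-empty intersection $c\cap c'$ with a cone $c'\ne c$. An \emph{abstract wall-piece} of $c$ is a non-empty intersection $c\cap N(H)$, where $H$ is a hyperplane not crossing $c$. A \emph{cone-piece} or \emph{wall-piece} is an edge path in an abstract piece of that kind, or the image of such a path in $c/R_c$. Paths may backtrack, and a path may be a piece of both kinds.

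The $C(p)$ \emph{condition} says that no closed path that is essential in a relator $Y_i$ is a concatenation of fewer than $p$ pieces.
\end{definition}

\subsection{Families of cones and the reduced space}
For $\cS\subset\cC$, let $K_\cS$ be the subgroup generated by the $R_c$ with $c\in\cS$. We call $\cS$ a \emph{family} if it is $K_\cS$-invariant, and a family \emph{of finite type} if it consists of finitely many $K_\cS$-orbits. Every finite set $S$ of cones generates a family of finite type, namely $\cS=K_SS$, and $K_\cS=K_S$. The set $\cC$ is itself a family, and $K:=K_\cC$ is the normal closure of the $\pi_1Y_i$, so that $\Gamma=G/K$.

Let $\dot X_\cS$ be obtained from $\widetilde X$ by attaching a topological cone along each $c\in\cS$. The \emph{reduced space} is the $\Gamma$-complex
\[
\bar X^*=\dot X_\cC/K.
\]
By Corollary~\ref{cor:embed} below, under (A) or (B) this is $\widetilde X/K$ with a single cone attached along each embedded copy of each relator. It is therefore the space defined in~\cite{Arenas23,Arenas24}.

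\section{Angles between projections}\label{sec:angles}

From now until the end of Section~\ref{sec:asph}, we fix one of the hypotheses (A) and (B) and assume that it holds. In Sections~\ref{sec:angles}--\ref{sec:free} we also fix a family $\cS$ and write $L=K_\cS$. In these three sections, ``cone'' means a member of $\cS$, but abstract pieces are still those of the whole presentation.

A cube $u$ of $\widetilde X$ is \emph{thin} if, for every cone $c$ meeting $u$, the intersection $c\cap u$ lies in an abstract wall-piece of $c$. An \emph{object} is a cone or a thin cube. Objects of the two kinds are always regarded as distinct. Thin cubes are needed only for Lemma~\ref{lem:cube}.

\subsection{Chains and angles}

\begin{definition}
A \emph{patch} of a cone $c$ is a convex subcomplex $Q\subset c$ together with a \emph{type}, cone or wall, such that $Q$ lies in an abstract piece of $c$ of that type. A patch is \emph{trivial} if it is a single vertex. A \emph{chain} is a sequence of patches $Q_0,\dots,Q_m$ of $c$ in which consecutive terms intersect. Its \emph{weight} is the sum of the weights of its $m$ steps, where the step from $Q_{j-1}$ to $Q_j$ weighs:
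\begin{itemize}
\item under (A), $4$ if both patches have cone type, and $3$ otherwise;
\item under (B), $4$ if $Q_j$ is non-trivial, and $0$ otherwise.
\end{itemize}
\end{definition}

The small-cancellation hypothesis enters through the next lemma.

\begin{lemma}\label{lem:cycle}
Let $Q_0,\dots,Q_m$ be a chain in $c$ with $m\ge1$ and $Q_m=rQ_0$, where $1\ne r\in R_c$. Then at least six of $Q_1,\dots,Q_m$ are non-trivial. Under \textup{(A)}, if $m\le7$, then all the non-trivial ones have cone type. In all cases the chain has weight at least $24$.
\end{lemma}

\begin{proof}
Choose vertices $v_j\in Q_{j-1}\cap Q_j$ for $1\le j\le m$, and put $v_{m+1}=rv_1\in Q_m$. If $Q_j$ is trivial, then $v_j=v_{j+1}$. Otherwise, join $v_j$ to $v_{j+1}$ by a path of positive length in $Q_j$. The concatenation of these pieces runs from $v_1$ to $rv_1$, so it projects to an essential closed path in $c/R_c$. This gives the first two assertions.

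The bound on the weight follows at once under (B), and under (A) when $m\ge8$. Under (A) with $m\le 7$, the weight is $24$ if $m=6$, and at least $5\cdot4+2\cdot3$ if $m=7$.
\end{proof}

For an object $a\ne c$ we define the set $\cQ_c(a)$ of patches of $c$ \emph{facing} $a$.
\begin{itemize}
\item If $a$ meets $c$, it consists of the single patch $c\cap a$, of cone type if $a$ is a cone and of wall type if $a$ is a thin cube.
\item If $a$ is disjoint from $c$, it consists of the patches $P_c(A)$, of wall type, where $A$ ranges over the halfspaces containing $a$ and disjoint from $c$.
\end{itemize}
By (P1) and Lemma~\ref{lem:halfspace}, this is a non-empty set of patches. Each of them contains $P_c(a)$.

\begin{definition}[Angles]
Let $c$ be a cone and let $a,b\ne c$ be objects. If $\cQ_c(a)\subset\cQ_c(b)$, set $\angle_c(a,b)=0$. Otherwise, let $\angle_c(a,b)\in\mathbb N\cup\{\infty\}$ be the least $\theta$ with the following property: there is a patch $Q'\in\cQ_c(b)$ such that every $Q\in\cQ_c(a)$ is joined to $Q'$ by a chain of weight at most $\theta$.
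\end{definition}

Thus we may choose the patch at which we finish, but not the one at which we start.

\begin{lemma}\label{lem:angle}
Let $c$ be a cone and let $a,b,e\ne c$ be objects.
\begin{enumerate}
\item Every $Q\in\cQ_c(a)$ is joined to a patch containing $P_c(b)$ by a chain of weight at most $\angle_c(a,b)$, provided this angle is finite.
\item $\angle_c(a,e)\le\angle_c(a,b)+\angle_c(b,e)$.
\item $\angle_c(a,ra)\ge24$ whenever $1\ne r\in R_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), suppose first that $\cQ_c(a)\subset\cQ_c(b)$ or $\cQ_c(b)\subset\cQ_c(e)$. Then the inclusion or the patch that computes the other angle also bounds $\angle_c(a,e)$. If neither inclusion holds, concatenate chains.

For (3), Lemma~\ref{lem:cycle} with $m=1$ shows that $Q\cap rQ=\emptyset$ for every patch $Q$. If some $Q\in\cQ_c(a)$ belonged to $\cQ_c(ra)$, then $Q$ and $rQ$ would both contain $P_c(ra)$. So the angle, if finite, is computed by some $Q'\in\cQ_c(ra)$. As $r^{-1}Q'\in\cQ_c(a)$, there is a chain from $r^{-1}Q'$ to $Q'$ of weight at most $\angle_c(a,ra)$. Now apply Lemma~\ref{lem:cycle}.
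\end{proof}

\subsection{Triangles and polygons}

\begin{definition}
A cone $c$ lies \emph{between} objects $a$ and $b$ if $P_c(a)$ and $P_c(b)$ are disjoint and no abstract wall-piece of $c$ meets both. This forces $c\ne a,b$.
\end{definition}

\begin{lemma}\label{lem:between}
If $c$ lies between $a$ and $b$, then
\[
\dist(a,c)+\dist(c,b)<\dist(a,b),\qquad P_a(b)\subset P_a(c),\qquad P_b(a)\subset P_b(c).
\]
\end{lemma}

\begin{proof}
Every halfspace containing $c$ contains $a$ or $b$. Otherwise the opposite halfspace would meet both $a$ and $b$, and by Lemma~\ref{lem:halfspace} an abstract wall-piece would meet both projections.

So a hyperplane separating $a$ from $c$ has $b$ on the same side as $c$. It separates $a$ from $b$, but not $c$ from $b$. The same holds with $a$ and $b$ exchanged. By (P4), a further hyperplane separating $a$ from $b$ crosses $c$. The inequality now follows from (P1).

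A halfspace that contains $c$, and whose hyperplane crosses $a$, must contain $b$. Hence $P_a(b)\subset P_a(c)$ by (P3), and the other inclusion is symmetric.
\end{proof}

\begin{lemma}[Angle sums]\label{lem:triangle}
Consider a triangle whose corners are labelled by objects $x,y,z$. Suppose that some corners are declared \emph{active}, and that the label of each active corner is a cone which is distinct from the other two labels and does not lie between them. Put
\[
\theta_x=\angle_x(y,z),\qquad\theta_y=\angle_y(z,x),\qquad\theta_z=\angle_z(x,y)
\]
at the active corners, and $\theta=0$ at the others. Then each $\theta$ is at most $8$, and $\theta_x+\theta_y+\theta_z\le12$.
\end{lemma}

\begin{proof}
Say that $x$ \emph{splits} if $P_x(y)\cap P_x(z)=\emptyset$. Say that $x$ is \emph{long} if it splits and no halfspace disjoint from $x$ both contains $z$ and meets $y$. Define these terms for $y$ and $z$ by permuting the letters cyclically.

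If $y$ splits, then by (P4) some hyperplane crosses $y$ and separates $z$ from $x$, so $x$ is not long. Hence a long corner splits, while the next corner in the cyclic order does not. It follows that \emph{at most one corner is long}.

Suppose that $x$ is active and not long. Then some patch facing $z$ is one step away from every patch facing $y$. Indeed, if $x$ does not split, any patch facing $z$ will do. If $x$ splits, take $P_x(A)$, where $A$ is a halfspace that is disjoint from $x$, contains $z$ and meets $y$; this patch meets $P_x(y)$. If $x$ is active and long, two steps suffice, by way of an abstract wall-piece meeting both $P_x(y)$ and $P_x(z)$.

Every step weighs at most $4$. This proves the lemma, except when all three corners are active and one of them, say $x$, is long. In that case $x,y,z$ are distinct cones, and they have no common vertex because $x$ splits.

Assume (A). A step of weight $4$ among those just described would join two of the patches $x\cap y$, $y\cap z$, $z\cap x$, and would provide a common vertex. So all four steps weigh $3$, and the sum is at most $12$.

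Assume (B). If $z$ meets $x$, then $x\cap z$ is a single vertex. The second step at $x$ then weighs $0$, and the sum is at most $12$. Suppose that $z$ is disjoint from $x$. As $x$ is long, every halfspace that contains $z$ and is disjoint from $x$ is also disjoint from $y$. Passing to opposite halfspaces, every halfspace that contains $x$ and is disjoint from $z$ contains $y$. Thus $\cQ_z(x)\subset\cQ_z(y)$, so $\theta_z=0$ and the sum is at most $8+4$.
\end{proof}

The next lemma supplies triangles to which Lemma~\ref{lem:triangle} applies. We denote a corner and its label by the same letter.

\begin{lemma}\label{lem:polygon}
Let $\Pi$ be a polygon with at least three corners, labelled by objects. Suppose that no corner of $\Pi$ lies between the two ends of a side. Then $\Pi$ can be triangulated by diagonals so that, in each triangle, no corner lies between the other two.
\end{lemma}

\begin{proof}
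By induction on the number of corners, it suffices to show that if $\Pi$ has at least four corners, then it has a diagonal with no corner between its ends. Suppose that it has none.

Choose a diagonal $yz$ minimising $\dist(y,z)$, and a corner $x$ between $y$ and $z$. By Lemma~\ref{lem:between} and minimality, neither $xy$ nor $xz$ is a diagonal. So $y$ and $z$ are the two corners adjacent to $x$.

For every corner $v$ other than $x$, the projection $P_x(v)$ is contained in $P_x(y)$ or in $P_x(z)$. This follows by induction on $\dist(x,v)$. Indeed, if $v$ is not adjacent to $x$, then some corner $w$ lies between $x$ and $v$, and Lemma~\ref{lem:between} gives $P_x(v)\subset P_x(w)$ and $\dist(x,w)<\dist(x,v)$.

Walking along $\partial\Pi$ from $y$ to $z$ while avoiding $x$, we therefore find a side $vv'$ with $P_x(v)\subset P_x(y)$ and $P_x(v')\subset P_x(z)$. Since $x$ lies between $y$ and $z$, it lies between $v$ and $v'$. This contradicts the hypothesis.
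\end{proof}

\section{Straight paths do not close up}\label{sec:circuits}

\begin{definition}
Let $c$ be a cone and let $a,b\ne c$ be objects. The triple $(a,c,b)$ is \emph{straight} if $\angle_c(a,rb)\ge12$ for all $r\in R_c$.

A \emph{circuit} of length $n\ge1$ is a tuple $(a_0,\dots,a_n;g)$, where the $a_i$ are objects, $g\in L$, $ga_0=a_n$, and
\begin{enumerate}
\item[(i)] $a_0,\dots,a_{n-1}$ lie in distinct $L$-orbits;
\item[(ii)] no cone lies between $a_{i-1}$ and $a_i$, for $1\le i\le n$;
\item[(iii)] $(a_{i-1},a_i,a_{i+1})$ is straight, for $2\le i\le n-1$.
\end{enumerate}
If $1\le i\le n$ and $a_i$ is a cone, the \emph{twist} at $a_i$ by $r\in R_{a_i}$ replaces the circuit by
\[
(a_0,\dots,a_i,ra_{i+1},\dots,ra_n;\,rg),
\]
which is again a circuit.
\end{definition}

\begin{proposition}\label{prop:circuit}
Every circuit has length at most $2$, and some sequence of twists makes its last entry $g$ trivial.
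\end{proposition}

\begin{proof}
Let $|g|$ be the least number of factors in an expression of $g$ as a product of elements of $\bigcup_{c\in\cS}R_c$. We argue by induction on $n+|g|$. After twisting, we may assume that no sequence of twists lowers $k=|g|$. There is nothing to prove if $k=0$ and $n\le2$. So we suppose that $n+2k\ge3$ and seek a contradiction.

\medskip\noindent\emph{Step 1: a labelled disc.}
Write $g=r_1\cdots r_k$ with $1\ne r_j\in R_{c_j}$. Let $D$ be a disc with $n$ marked points $v_0,\dots,v_{n-1}$ in order on its boundary, and $k$ marked points in its interior, which we call \emph{punctures}. Put $v_n=v_0$. The fundamental group of the punctured disc, based at $v_0$, is freely generated by loops $t_1,\dots,t_k$ around the punctures whose product is the boundary loop. Define the \emph{holonomy} homomorphism from this group to $L$ by $t_j\mapsto r_j$.

Let $\widetilde D$ be the universal cover of the punctured disc, completed by adding the ideal points over the punctures. Label the ideal point fixed by $t_j$ with $c_j$, and label the successive marked points on the base lift of the boundary loop with $a_0,\dots,a_n$. Extend the labelling to all lifts of marked points, equivariantly with respect to the holonomy. The holonomy around an ideal point labelled $c$ is then a non-trivial element of $R_c$. The holonomy $h$ of a simple loop enclosing $j$ punctures satisfies $|h|\le j$.

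By an \emph{arc} we mean a path between marked points whose interior is embedded and avoids $\partial D$ and the punctures. Loops enclosing no puncture are excluded. A lift of an arc has a label at each end, and this pair of labels is well defined up to the action of $L$. Call the punctures and the points $v_2,\dots,v_{n-1}$ \emph{active}. Their labels are cones.

\medskip\noindent\emph{Step 2: an arc with an active endpoint has distinct labels.}
Suppose that both labels of such an arc equal $c$. We first find a loop, based at a marked point $v$ labelled $c$, which encloses $j\ge1$ punctures other than $v$ and has holonomy $h\in R_c$. Here the holonomy is computed by pushing the loop off $v$ into the disc that it bounds.

If the arc has distinct endpoints, then by (i) one of them is a puncture. Take the loop, based at the other endpoint, that follows the arc, circles this puncture and returns.

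If the arc is a loop, take the arc itself. Its holonomy satisfies $hc=c$ and $|h|\le j$, so $(c,c;h)$ is a circuit. We have $1+|h|<n+k$, because either $v$ is a puncture and $j<k$, or $v$ is an active boundary point and $n\ge3$. By induction, twists make $h$ trivial. These twists multiply $h$ by elements of $R_c$, so $h\in R_c$.

Now, if $v$ is a puncture, then a curve surrounding $v$ and the loop has holonomy in $R_c$. Regarding the disc that it bounds as a single puncture shows that $|g|\le k-j$. If $v=v_i$ with $1\le i\le n$, take $c=a_i$ and delete from $D$ the disc bounded by the loop. What remains has $k-j$ punctures and boundary holonomy $h^{\pm1}g$, which is obtained from $g$ by a twist at $a_i$. Both conclusions contradict the choice of $k$.

\medskip\noindent\emph{Step 3: a triangulation.}
A \emph{cut system} is a set of arcs with disjoint interiors that cuts $D$ into a single polygon with no punctures in its interior. It is a forest of $k$ arcs joining the punctures to $\partial D$, and the polygon has $n+2k$ sides. Define the length of an arc to be the distance in $\widetilde X$ between its two labels, and choose a cut system of least total length. Lift its polygon $\Pi$ to $\widetilde D$, so that the corners of $\Pi$ are labelled.

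We claim that no corner of $\Pi$ lies between the ends of a side. For sides in $\partial D$ this is (ii). The other sides come in pairs $s,s'$, one pair for each arc $\alpha$ of the cut system. Suppose that a corner $x$ lies between the ends $y,z$ of $s$. After possibly exchanging $y$ and $z$, the side $s'$ belongs to the path in $\partial\Pi$ from $x$ to $y$ that avoids $s$. By Lemma~\ref{lem:between}, $\dist(x,y)$ is less than the length of $\alpha$. So the segment $xy$ is not the side $s'$, and is therefore a diagonal separating $s$ from $s'$. Cutting $\Pi$ along this diagonal and gluing $s$ to $s'$ gives a polygon again. We have found a cut system of smaller total length, and this contradiction proves the claim.

Triangulate $\Pi$ using Lemma~\ref{lem:polygon}. This divides $D$ into $n+2k-2$ triangles. The diagonals are arcs in our sense: a diagonal that becomes a loop in $D$ encloses an arc of the cut system, and hence a puncture.

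\medskip\noindent\emph{Step 4: counting.}
Declare the corners at active points to be active. By Step~2, and by (i) for the edges in $\partial D$, the label of an active corner differs from the other two labels of its triangle. So Lemma~\ref{lem:triangle} applies to every triangle. We measure all corners in the same rotational direction, namely the one that sweeps through $D$ at $v_i$ from $v_{i-1}$ to $v_{i+1}$. Let $\Theta$ be the sum of the angles of all the active corners.

By Lemma~\ref{lem:angle}(2) and (3), the angles at each puncture add up to at least $24$. By Lemma~\ref{lem:angle}(2) and (iii), the angles at each active $v_i$ add up to at least $12$. Hence
\[
\Theta\ge24k+12(n-2).
\]
On the other hand, each triangle contributes at most $12$. The triangle containing the boundary edge from $v_0$ to $v_1$ has at most one active corner, so it contributes at most $8$. Hence
\[
\Theta\le12(n+2k-2)-4.
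\]
These two inequalities are incompatible.
\end{proof}

\begin{corollary}\label{cor:embed}
If $c$ is a cone, $g\in L$ and $gc\cap c\ne\emptyset$, then $g\in R_c$. Thus the stabiliser of $c$ in $L$ is $R_c$, and $c/R_c$ embeds in $\widetilde X/L$.
\end{corollary}

\begin{proof}
Since $\dist(c,gc)=0$, Lemma~\ref{lem:between} shows that no cone lies between $c$ and $gc$. So $(c,gc;g)$ is a circuit. Its twists multiply $g$ by elements of $R_{gc}$, so $g\in R_{gc}$ by Proposition~\ref{prop:circuit}. Hence $gc=c$ and $g\in R_c$.
\end{proof}

\section{The local Cohen--Lyndon property}\label{sec:free}

\subsection{Finding an extreme cone}

\begin{definition}
For a cone $c$, let $U_c$ be the graph consisting of all the vertices of $c$ and those edges of $c$ that lie in $P_c(b)$ for some cone $b\ne c$. We call $c$ \emph{extreme} if $R_c$ permutes the components of $U_c$ freely.

Two distinct cones are \emph{neighbours} if some hyperplane crosses both and no cone lies between them.
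\end{definition}

Every edge $e$ of $U_c$ lies in the projection of a neighbour of $c$. To see this, choose $b\ne c$ with $e\subset P_c(b)$ and $\dist(c,b)$ minimal, and apply Lemma~\ref{lem:between} and (P3).

\begin{lemma}\label{lem:continue}
If $c$ is not extreme and $a$ is a neighbour of $c$, then $c$ has a neighbour $b$ such that $(a,c,b)$ is straight.
\end{lemma}

\begin{proof}
Fix $Q_0\in\cQ_c(a)$. It is non-trivial, since $P_c(a)$ contains an edge. Let $V$ be the union of the last terms of all chains that start at $Q_0$ and have weight less than $12$. We claim that $V\cap rV=\emptyset$ whenever $1\ne r\in R_c$.

Otherwise there are two such chains $Q_0,Q_1,\dots,Q_m$ and $Q_0,Q_1',\dots,Q'_{m'}$ for which
\[
Q_0,\ Q_1,\dots,Q_m,\ rQ'_{m'},\dots,rQ_1',\ rQ_0
\]
is a chain. Under (B), at most two of $Q_1,\dots,Q_m$ and at most two of $Q'_1,\dots,Q'_{m'}$ are non-trivial. So at most five terms after the first are non-trivial, contrary to Lemma~\ref{lem:cycle}.

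Under (A) we have $m,m'\le3$, so the displayed chain has at most seven steps. By Lemma~\ref{lem:cycle}, $Q_0$ has cone type, and so do at least five of the $m+m'$ intermediate terms. One of the two original chains therefore has three steps and only terms of cone type. Its weight is $12$, a contradiction. This proves the claim.

Suppose now that $(a,c,b)$ is not straight for any neighbour $b$. By Lemma~\ref{lem:angle}(1), the projection of each neighbour lies in an $R_c$-translate of $V$. Hence so does each edge of $U_c$. These translates are disjoint, so each component of $U_c$ that has an edge lies in exactly one of them, and has trivial stabiliser in $R_c$. The other components are vertices, and $G$ acts freely on vertices. Thus $c$ is extreme, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extreme}
If $\cS$ is non-empty and of finite type, then some cone is extreme.
\end{lemma}

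\begin{proof}
Suppose not, and take any cone $c_0$. Since $c_0$ is not extreme, $U_{c_0}$ has an edge, so $c_0$ has a neighbour $c_1$. By Lemma~\ref{lem:continue}, we can extend this to an infinite sequence $c_0,c_1,c_2,\dots$ in which consecutive cones are neighbours and consecutive triples are straight.

Choose $i<j$, with $j-i$ minimal, such that $c_j=gc_i$ for some $g\in L$. Then $(c_i,\dots,c_j;g)$ is a circuit. By Proposition~\ref{prop:circuit}, either $j=i+1$ and $c_{i+1}=c_i$, or $j=i+2$ and $rc_{i+2}=c_i$ for some $r\in R_{c_{i+1}}$. The first is impossible because neighbours are distinct. The second contradicts straightness at $c_{i+1}$, because $\angle_{c_{i+1}}(c_i,c_i)=0$.
\end{proof}

\subsection{Splitting off an extreme cone}
For a cone $x$, call an edge $f$ of $\widetilde X$ \emph{$x$-private} if $\pi_x(f)$ is an edge that does not belong to $U_x$. No cone other than $x$ contains an $x$-private edge.

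\begin{lemma}\label{lem:cube}
Let $x\ne x'$ be cones in the same $L$-orbit. Then no cube of $\widetilde X$ contains both an $x$-private edge and an $x'$-private edge.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a cube. A cone containing $u$ would have to equal both $x$ and $x'$. So a cone $c$ that meets $u$ does so in a proper face. By (P3), some hyperplane $H$ crossing $u$ does not cross $c$, and $c\cap u\subset c\cap N(H)$. Thus $u$ is thin.

If a cone $c$ lay between $x$ and $u$, then $P_x(u)\subset P_x(c)$ by Lemma~\ref{lem:between}, and $u$ would contain no $x$-private edge. Likewise, no cone lies between $u$ and $x'$. Writing $x'=gx$ with $g\in L$, we obtain a circuit $(x,u,x';g)$. It can be twisted only at $x'$, so $g\in R_{x'}$ by Proposition~\ref{prop:circuit}. Then $x=g^{-1}x'=x'$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:freeintro}, in a more precise form.

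\begin{theorem}\label{thm:free}
Let $\cS$ be a family of finite type. Then there are representatives $c_1,\dots,c_k$ of the $K_\cS$-orbits in $\cS$ such that
\[
K_\cS=R_{c_1}\ast\cdots\ast R_{c_k}.
\]
\end{theorem}

\begin{proof}
We use induction on the number $k$ of orbits, the case $k=0$ being trivial. By Lemma~\ref{lem:extreme} there is an extreme cone $c$. Let $\cO$ be its orbit under $L=K_\cS$. Delete from the $1$-skeleton of $\widetilde X$ the interior of every edge that is $x$-private for some $x\in\cO$, and call the remaining components \emph{blocks}. The $1$-skeleton of each cone in $\cS\setminus\cO$ lies in a single block. So does each component of $U_x$, for $x\in\cO$.

Let $T$ be the bipartite graph whose vertices are the blocks and the elements of $\cO$. It has one edge for each pair $(x,C)$, where $x\in\cO$ and $C$ is a component of $U_x$, and this edge joins $x$ to the block containing $C$. The group $L$ acts on $T$.

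\medskip\noindent\emph{$T$ is connected.}
Let $f$ be an $x$-private edge, with $x\in\cO$. It suffices to show that the blocks containing the endpoints of $f$ are adjacent to $x$. Put $e=\pi_x(f)$. A geodesic from an endpoint of $f$ to its projection lies in the carrier of the hyperplane dual to $f$ and $e$. It therefore runs along one side of a strip of squares joining $f$ to $e$.

The edges of the strip parallel to $f$ all project to $e$, so they are $x$-private. The other edges of the strip project to vertices of $x$, so they are not $x$-private. By Lemma~\ref{lem:cube}, they are not $x'$-private for any other $x'\in\cO$ either. Hence each endpoint of $f$ lies in the same block as an endpoint of $e$, and these blocks are adjacent to $x$.

\medskip\noindent\emph{$T$ is a tree.}
Fix $x\in\cO$. The map $\pi_x$ sends each block into a single component of $U_x$. It does the same to the $1$-skeleton of each $x'\in\cO\setminus\{x\}$. This assigns a component of $U_x$ to every vertex of $T$ other than $x$.

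A block adjacent to $x'$ contains a vertex of $x'$, so the assignment is constant along edges not incident to $x$. The block at the other end of the edge $(x,C)$ is assigned $C$. So no embedded cycle passes through $x$. As $x\in\cO$ was arbitrary, $T$ is a tree.

\medskip\noindent\emph{The splitting.}
By Corollary~\ref{cor:embed}, the stabiliser of $x\in\cO$ in $L$ is $R_x$. Since $x$ is extreme, the edge stabilisers are trivial. Each $R_y$ with $y\in\cS$ fixes a vertex of $T$, namely $y$ itself or the block containing $y$. So $L$ is generated by vertex stabilisers, and $T/L$ is a tree. As $\cO$ is a single orbit, $T/L$ is a star. Bass--Serre theory~\cite{Serre80} gives
\[
L=R_c\ast\Big(\mathop{\ast}_{j}L_j\Big),
\]
where the $L_j$ are the stabilisers of blocks $B_j$ adjacent to $c$, one from each orbit of blocks.

Let $\cS_j$ be the set of cones in $\cS\setminus\cO$ whose $1$-skeleton lies in $B_j$. It is $L_j$-invariant, so $K_{\cS_j}$ is a normal subgroup of $L_j$. Killing the other free factors gives a surjection $L\to L_j/K_{\cS_j}$. This map kills $R_y$ for every $y\in\cS$, so $L_j=K_{\cS_j}$.

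Each $L$-orbit in $\cS\setminus\cO$ meets exactly one $\cS_j$, and meets it in a single $L_j$-orbit. Thus the $\cS_j$ are families with $k-1$ orbits in total. Applying the induction hypothesis to each of them completes the proof.
\end{proof}

\section{Asphericity}\label{sec:asph}

\subsection{Asphericity of the reduced space}

\begin{theorem}\label{thm:asph}
If $X^*$ satisfies \textup{(A)} or \textup{(B)}, then $\bar X^*$ is contractible. If moreover $X^*$ is reduced, then $X^*$ is a $K(\Gamma,1)$.
\end{theorem}

\begin{proof}
For a family $\cS$, put $Z_\cS=\dot X_\cS/K_\cS$. By Corollary~\ref{cor:embed}, this space is obtained from the aspherical complex $\widetilde X/K_\cS$ by coning off one aspherical complex $c/R_c$ for each orbit in $\cS$. It is simply connected, because the $R_c$ generate $K_\cS$.

Suppose that $\cS$ has finite type. With the notation of Theorem~\ref{thm:free}, there is an exact sequence
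\[
\cdots\to\bigoplus_{j}\widetilde H_q(R_{c_j})\to\widetilde H_q(K_\cS)\to\widetilde H_q(Z_\cS)\to\bigoplus_j\widetilde H_{q-1}(R_{c_j})\to\cdots.
\]
Since $K_\cS$ is the free product of the $R_{c_j}$, the first map is an isomorphism in every degree. So $Z_\cS$ is acyclic.

The families of finite type are directed by inclusion. The union of their complexes $\dot X_\cS$ is $\dot X_\cC$, and the union of their groups $K_\cS$ is $K$. Cells of $\dot X_\cC$ other than the cone-vertices have trivial stabilisers. Hence the cellular chain complex of $\bar X^*=Z_\cC$ is the direct limit of the chain complexes of these $Z_\cS$. Therefore $\bar X^*$ is acyclic. Being simply connected, it is contractible.

If $X^*$ is reduced, then $\Gamma$ acts freely on $\bar X^*$, with quotient $\dot X_\cC/G=X^*$.
\end{proof}

\begin{corollary}\label{cor:cohom}
Let $X^*$ be reduced and satisfy \textup{(A)} or \textup{(B)}, and put $d=\sup_i\cd(\pi_1Y_i)$. For every $\Gamma$-module $M$ and every $q\ge d+2$,
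\[
H^q(\Gamma;M)\cong H^q(\pi_1X;M)\quad\text{and}\quad H_q(\Gamma;M)\cong H_q(\pi_1X;M).
\]
In particular, $\cd(\Gamma)\le\max\{\cd(\pi_1X),d+1\}$.
\end{corollary}

\begin{proof}
We have $H^q(X^*,X;M)\cong\prod_i\widetilde H^{q-1}(Y_i;M)$, which vanishes for $q\ge d+2$, and similarly in homology. Apply the exact sequence of the pair.
\end{proof}

\subsection{Asphericity for proper actions}
By Corollary~\ref{cor:embed}, the stabiliser in $\Gamma$ of the cone-vertex corresponding to $c$ is $G_c/R_c\cong\Aut_X(Y_i)$. All other points of $\bar X^*$ have trivial stabilisers.

\begin{theorem}\label{thm:proper}
Suppose that $X^*$ satisfies \textup{(A)} or \textup{(B)} and that $X$ is finite-dimensional. Then every non-trivial finite subgroup of $\Gamma$ fixes exactly one point of $\bar X^*$, and this point is a cone-vertex. If all the $\Aut_X(Y_i)$ are finite, then $\bar X^*$ is a model for $\underline{E}\Gamma$.
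\end{theorem}

\begin{proof}
The complex $\bar X^*$ is contractible and finite-dimensional. By Smith theory~\cite[VII.10.5]{Brown82}, the fixed set of an element of prime order $p$ is non-empty and $\mathbb F_p$-acyclic. It is also discrete, so it is a single point. A non-trivial element of finite order commutes with its powers of prime order, so it too fixes exactly one point.

Let $F\le\Gamma$ be finite and non-trivial. Choose representatives of the $F$-orbits of points with non-trivial stabiliser in $F$, and let $F_1,\dots,F_s$ be their stabilisers. Counting the non-trivial elements of $F$ according to their fixed points gives
\[
|F|-1=\sum_{j=1}^s\big(|F|-[F:F_j]\big).
\]
Each summand is at least $|F|/2$, so $s=1$ and $F_1=F$. Thus $F$ fixes exactly one point. The last assertion follows, since then all stabilisers are finite and every finite subgroup has a contractible fixed set.
\end{proof}

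\subsection{Virtual torsion-freeness}

\begin{corollary}\label{cor:vtf}
Suppose that $X^*$ satisfies \textup{(A)} or \textup{(B)}, that $X$ is finite-dimensional, and that there is a finite regular cover $\check X\to X$ to which every $Y_i$ lifts as an embedding. Then $\Gamma$ is virtually torsion-free.
\end{corollary}

\begin{proof}
We have $K\le\pi_1\check X$, and $\pi_1\check X/K$ has finite index in $\Gamma$. By Theorem~\ref{thm:proper}, a non-trivial torsion element of this subgroup would be represented by some $g\in G_c\cap\pi_1\check X$. For a vertex $v\in c$, the vertices $v$ and $gv$ have the same image in $\check X$. Since $c/R_c$ embeds in $\check X$, it follows that $g\in R_c\le K$, a contradiction.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Coning off disjoint subcomplexes}

\begin{corollary}\label{cor:filling}
Let $\{Y_i\}$ be pairwise disjoint, connected, locally convex subcomplexes of a connected non-positively curved cube complex $X$. Suppose that no essential closed path in any $Y_i$ is a concatenation of five or fewer wall-pieces. Then the space obtained from $X$ by coning off all the $Y_i$ is aspherical.
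\end{corollary}

\begin{proof}
The cones are the components of the preimage of $\bigcup_iY_i$ in $\widetilde X$. They are pairwise disjoint, and $G_c=R_c$ for each of them. So the presentation is reduced and satisfies (B).
\end{proof}

Example (3) of Subsection~\ref{subsec:sharp} shows that ``five'' cannot be replaced by ``four''.

\subsection{Artin groups}\label{subsec:artin}
Here is a source of presentations of arbitrary dimension that satisfy (A) but not $C(7)$. Let $\Delta$ be a finite simplicial graph with edge labels $m_{st}\ge2$, and let $A_\Delta$ be its Artin group. Assume that
\begin{enumerate}
\item no vertex is joined by edges labelled $2$ to both ends of an edge with label at least $3$;
\item no edge labelled $3$ shares a vertex with an edge labelled $2$.
\end{enumerate}
Following~\cite{Wise21} and~\cite[\S7.1]{Arenas24}, let $X$ be the Salvetti complex of the right-angled Artin group defined by the vertices of $\Delta$ and its edges labelled $2$. For each edge $st$ with $m_{st}\ge3$, let $Y_{st}\to X$ be the Cayley graph of the dihedral Artin group $A_{st}$. Then $\pi_1X^*=A_\Delta$.

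The cones are the trees spanned by cosets of the free subgroups $\langle s,t\rangle$, and a cone-piece spells a power of one generator. A wall-piece coming from a hyperplane labelled $u$ involves only generators joined to $u$ by an edge labelled $2$. By (1) it also spells a power of one generator, and by (2) it is trivial if $m_{st}=3$. A non-trivial element of $\ker(\langle s,t\rangle\to A_{st})$ has at least $2m_{st}$ syllables~\cite[Lemma~6]{AS83}. Hence (A) holds. The $C(7)$ condition fails as soon as both ends of an edge labelled $3$ lie on further edges.

Now replace the topological cone over each copy of $Y_{st}$ in $\bar X^*$ by the Cayley complex of $A_{st}$, which is contractible~\cite{Lyn50}. This does not change the homotopy type. By Theorem~\ref{thm:asph}, attaching to $X$ one $2$-cell for each edge with label at least $3$ therefore yields a $K(A_\Delta,1)$. This conclusion is already known from~\cite{Charney00}. The point is that cubical small cancellation now applies to the labels $3$ and $4$, which are excluded in~\cite{Arenas24}.

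\section{Final comments}\label{sec:final}

\subsection{Below the thresholds}\label{subsec:sharp}
The examples below are built from polyhedra, as in~\cite[3.n]{Wise21} and~\cite[\S8.2]{Arenas24}. In each of them the relators are embedded cycles, so the presentation is reduced.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) The rhombicuboctahedron has $24$ vertices, each on one triangle and three squares. Divide each of its $18$ squares into four triangles by adding a central vertex. The result is a simplicial $2$-sphere with $24$ vertices of degree $7$ and $18$ pairwise non-adjacent vertices of degree $4$. The dual cell structure has $24$ heptagons and $18$ pairwise disjoint squares, and two of its faces meet in at most one edge.

Let $X$ be the union of its $1$-skeleton and the squares, and take the boundaries of the heptagons as relators. Then $X$ is non-positively curved, the relators are locally convex, and $X^*\cong S^2$. Each hyperplane carrier is a single square or a single edge. So every abstract piece is contained in an edge, and $C(7)$ holds.

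(2) Let $X$ be the $1$-skeleton of the dodecahedron, and take the twelve pentagons as relators.

(3) Each vertex of the truncated icosidodecahedron lies on one square, one hexagon and one decagon. Form $X$ from its $1$-skeleton by filling in the squares and attaching a $3$-cube along each hexagon. Here the hexagon is identified with the $6$-cycle in the cube that avoids two antipodal vertices. Each vertex link is a $2$-simplex, possibly with one extra edge attached at a vertex, so $X$ is non-positively curved.

Take the boundaries of the decagons as relators. They are pairwise disjoint and locally convex, so there are no cone-pieces. Each cube deformation retracts to a disc bounded by its hexagon, so $X^*\simeq S^2$.

The edges of a decagon lie alternately on squares and on hexagons of the polyhedron. Suppose that an abstract wall-piece, coming from a hyperplane $H$, contains two edges of the first kind. Being connected, it contains a path $ebe'$ in which $e,e'$ are of the first kind and $b$ lies on a hexagon. Each of $e$ and $e'$ lies in just one square of $X$, so $H$ is dual to both of the edges adjacent to $b$ in the hexagon. But three consecutive edges of the hexagon are dual to three different hyperplanes of the cube. So each piece involves at most one of the five edges of the first kind, and $C(5)$ holds.
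\end{proof}

\begin{remark}\label{rmk:example}
The example in~\cite[\S8.2]{Arenas24} is construction (3) applied to the truncated cuboctahedron, with the octagons as relators. Consider a square face, and the hyperplane dual to the two edges that it shares with hexagons. This hyperplane continues into the $3$-cubes attached along these hexagons, so its carrier contains both cubes. The carrier therefore meets each adjacent octagon in three consecutive edges. It follows that each octagon is a concatenation of four wall-pieces, and the example does not satisfy $C(5)$.
\end{remark}

\subsection{Two problems}
The free product decompositions given by Theorem~\ref{thm:free} for two nested families need not be compatible, so they do not pass directly to the limit.

\begin{prob}
Does the full Cohen--Lyndon property hold under (A) or (B)?
\end{prob}

Our proof uses different weights under (A) and under (B), and it does not cover the following common weakening of the two hypotheses.

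\begin{prob}
Suppose that $X^*$ satisfies $C(6)$, and that every essential concatenation involving non-trivial pieces of both kinds has at least $8$ pieces. Is $\bar X^*$ contractible?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AS83} K.~I. Appel and P.~E. Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. \textbf{72} (1983), 201--220.

\bibitem{Arenas23} M.~Arenas, \emph{Asphericity of cubical presentations: the 2-dimensional case}, arXiv:2305.06296.

\bibitem{Arenas24} M.~Arenas, \emph{Asphericity of cubical presentations: the general case}, arXiv:2410.16390.

\bibitem{AD23} M.~Arenas and K.~Duda, \emph{The Cohen--Lyndon property in non-metric small-cancellation}, arXiv:2310.20288.

\bibitem{Behrstock06} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BHS17} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

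\bibitem{Brown82} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Charney00} R.~Charney, \emph{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. \textbf{10} (2000), 783--797.

\bibitem{Chepoi00} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{CMM21} M.~Clay, J.~Mangahas and D.~Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. \textbf{157} (2021), 1807--1852.

\bibitem{CL63} D.~E. Cohen and R.~C. Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. \textbf{108} (1963), 526--537.

\bibitem{Corson01} J.~M. Corson, \emph{On finite groups acting on contractible complexes of dimension two}, Geom. Dedicata \textbf{87} (2001), 161--166.

\bibitem{Coulon11} R.~Coulon, \emph{Asphericity and small cancellation theory for rotation families of groups}, Groups Geom. Dyn. \textbf{5} (2011), 729--765.

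\bibitem{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{Gersten87} S.~M. Gersten, \emph{Reducible diagrams and equations over groups}, in: Essays in group theory, Springer, 1987, 15--73.

\bibitem{Gromov03} M.~Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem{Gruber15} D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem{Jank17} K.~Jankiewicz, \emph{The fundamental theorem of cubical small cancellation theory}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4311--4346.

\bibitem{Lyn50} R.~C. Lyndon, \emph{Cohomology theory of groups with a single defining relation}, Ann. of Math. \textbf{52} (1950), 650--665.

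\bibitem{Lyn66} R.~C. Lyndon, \emph{On Dehn's algorithm}, Math. Ann. \textbf{166} (1966), 208--228.

\bibitem{Ollivier06} Y.~Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 75--89.

\bibitem{Sageev95} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{Serre80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sun20} B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra \textbf{542} (2020), 277--307.

\bibitem{Wise21} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
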